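\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\G}{\mathbb G}\newcommand{\T}{\mathbb T}\newcommand{\U}{\mathbb U}
\newcommand{\M}{\mathbb M}\newcommand{\K}{\mathbb K}\newcommand{\Lb}{\mathbb L}
\newcommand{\Hb}{\mathbb H}\newcommand{\F}{\mathbb F}\newcommand{\cy}{\mathsf c}
\newcommand{\eps}{\varepsilon}\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\PSU}{\mathrm{PSU}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Simple racks of type D in finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

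\begin{document}

\begin{abstract}
We determine the simple racks of type D attached to Chevalley and Steinberg groups and defined over a field with more than nine elements. This covers ordinary conjugacy classes, classes twisted by diagonal, graph and field automorphisms, and twisted homogeneous racks, in every rank and characteristic. Such a rack fails to be of type D if and only if it belongs to one of ten explicit families. In particular, the question of Andruskiewitsch, Fantino, Garc\'ia and Vendramin on simple racks of type D is settled for all groups of Lie type in characteristic at least $11$.
\end{abstract}

\maketitle

\section{Introduction}

Andruskiewitsch, Fantino, Garc\'ia and Vendramin asked for the list of all finite simple racks of type D \cite[Question 1]{AFGaV2}. We give this list for Chevalley and Steinberg groups, whenever the field of definition has more than nine elements.

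A conjugacy class $X$ of a finite group is a rack under $r\rhd s=rsr^{-1}$. It is \emph{of type D} if it contains $r,s$ such that
\[
(rs)^2\neq(sr)^2\qquad\text{and}\qquad r,s\text{ are not conjugate in }\langle r,s\rangle .
\]
The condition comes from the classification of finite-dimensional complex pointed Hopf algebras, where one needs to know which Nichols algebras $\mathfrak B(X,\mathbf q)$ are finite-dimensional. A rack of type D \emph{collapses}: these algebras are infinite-dimensional for all finite faithful cocycles $\mathbf q$ \cite[Theorem 3.6]{AFGV}, \cite{HS}. Type D passes to every rack that contains $X$ or maps onto it, so simple racks are the essential case. By \cite{AG}, a simple rack that is neither affine nor a permutation rack is a class $N\rhd x$, where $N=L^t$ with $L$ non-abelian simple, and $1\ne x\in\Aut N$ permutes the factors transitively. For $t=1$ these are the ordinary and twisted conjugacy classes of $L$. For $t>1$ they are the twisted homogeneous racks.

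Alternating and sporadic groups were studied in \cite{AFGV,AFGV2,FV}, and some twisted homogeneous racks in \cite{AFGaV}. Ordinary classes in groups of Lie type are the subject of the series \cite{ACG,CC}. Recently Andruskiewitsch and Carnovale \cite{AC} treated the semisimple classes of Chevalley groups. These works combine type D with further criteria, called C, F and $\Omega$, and do not determine the classes of type D in general. The study of twisted classes was begun by Carnovale and Garc\'ia Iglesias \cite{CG}. They proved that most $\theta$-semisimple classes in $\PSL_n(q)$ are of type D, for $q$ odd and $\theta$ the graph automorphism.

Let $L$ be a simple Chevalley or Steinberg group over $\F_{q'}$, of characteristic $p$, and let $N$ and $x$ be as above. We assume that $x^t$ acts on $L$ as a product of inner, diagonal, graph and field automorphisms, the exceptional graph automorphisms of $B_2$, $F_4$ and $G_2$ being excluded. The \emph{field of definition} of $X=N\rhd x$ is the subfield $\F_q\subseteq\F_{q'}$ fixed by the field part of $x^t$. Thus $q=q'$ if no field automorphism is involved. Put $e=t\,[\F_{q'}:\F_q]$, and let $\cy_n$ be the $n$-th cyclotomic polynomial.

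\begin{theorem}\label{thm:main}
Assume $q>9$. Then $X$ is of type D if and only if it does not occur in Table \ref{tab}.
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{|c|p{5.1cm}|p{5.7cm}|}
\hline
 & $N$ & $x$\\ \hline\hline
1 & any & $x^e=1$ and $(e,|C_N(x)|)=1$\\ \hline
2 & $\Omega^\pm_{2n}(q)$, $n\ge2$, $p=2$ & orthogonal transvection\\ \hline\hline
3 & any, $p=2$ & long root element, or short root element in type $B_n$, $C_n$, $F_4$\\ \hline
4 & $\mathrm{PSp}_{2n}(q)$, $n\geq1$, $q$ an odd non-square & transvection\\ \hline
5 & $\PSU_3(q)$, $q$ a power of $4$ & of order $4$\\ \hline
6 & $\PSU_n(q)$, or $\PSL_n(q)$ with $p=2$; $n\ge2$ & $\diag(\mu,1,\dots,1)$, $\mu^2\ne1$\\ \hline
7 & $G_2(q)$, $p=2$ & of order $3$, with centralizer of type $A_2$\\ \hline
8 & $\PSL_3(q)$ & $\diag(\mu,\mu^q,1)$, $\mu^{q+1}=-1\ne\mu^6$\\ \hline
9 & $\PSL_d(q)$, with $\eps=1$; $\PSU_d(q)$, $\PSU_{d+1}(q)$, $\mathrm P\Omega^-_{2d}(q)$, with $\eps=-1$; $d$ an odd prime & $|x|$ has a prime divisor modulo which $\eps q$ has order $d$\\ \hline
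10 & ${}^3D_4(q)$ & $|x|$ divides $\cy_{12}(q)$\\
 & $E_8(q)$ & $|x|\ne31$ divides $\cy_{15}(q)$ or $\cy_{30}(q)$\\ \hline
\end{tabular}
\medskip
\caption{The racks not of type D. In rows 3--10, $e=1$ and $x$ is inner-diagonal.}\label{tab}
\end{table}

For Nichols algebras this has the following consequence.

\begin{corollary}
If $q>9$ and $X$ is not in Table \ref{tab}, then every finite rack with a subrack mapping onto $X$ collapses.\qed
\end{corollary}

For $p\geq11$ the theorem applies to all simple racks built from groups of Lie type in characteristic $p$. For twisted classes in odd characteristic it takes a very short form.

\begin{corollary}
Let $q>9$ be odd. If $t>1$, or if $x$ is not inner-diagonal, then $X$ is of type D if and only if $(|x|,|C_N(x)|)>1$.
\end{corollary}

Thus, for odd $q>9$, all classes twisted by a graph automorphism are of type D, including those left undecided in \cite{CG}. The bound is sharp, since the involutions of $\PSL_2(9)$ are not of type D. We do not treat $q\le9$, the Suzuki and Ree groups, or the exceptional graph automorphisms.

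The use of tori comes from \cite{CG}, and the use of products and unipotent radicals from \cite{ACG}. Separating Weyl conjugates by a reductive subgroup is the idea behind the type C criterion of \cite{AC}. Several families in Table \ref{tab} appear, at least in part, in \cite{ACG,AC}. What makes a uniform treatment possible here is the pair of rank-independent estimates in Lemmas \ref{lem:torus} and \ref{lem:skew}.

Section \ref{sec:prel} fixes notation and Section \ref{sec:general} contains the general tools. Sections \ref{sec:ss}, \ref{sec:unip} and \ref{sec:outer} show that the semisimple, the non-semisimple and the twisted classes outside the table are of type D. Section \ref{sec:not} shows that those in the table are not.

\section{Preliminaries}\label{sec:prel}

\subsection{Racks}
Two elements $r,s$ of a group are \emph{separated} if they are not conjugate in $\langle r,s\rangle$. They are \emph{skew} if $(rs)^2\ne(sr)^2$, that is, if $(rs)^2$ is not central in $\langle r,s\rangle$. Both properties lift from quotients, and $X$ is of type D exactly when it contains a separated skew pair.

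Distinct elements of a finite $p$-group are separated, and for odd $p$ they are skew unless they commute. Two $p'$-elements which agree modulo a normal $p$-subgroup are not separated, by Schur--Zassenhaus. We also use the \emph{$Z^*$-theorem} \cite{Gl,GR}: for any prime $\ell$, an $\ell$-element of a finite group that commutes with no other conjugate is central modulo $O_{\ell'}$.

\subsection{The groups}
We refer to \cite{MT} for standard facts. By restriction of scalars from the algebra $\F_{q'}^{\,t}$ to $\F_q$, our situation is the following. The group $\G$ is semisimple of adjoint type over $\F_q$, with Frobenius map $F$, and $N=O^{p'}(\G^F)$. The element $x\neq1$ is an \emph{algebraic} automorphism of $\G$ that commutes with $F$ and permutes the $e$ simple factors cyclically. Throughout, $q\ge11$. We call $x$ \emph{inner} if $x\in\G$, which forces $e=1$, and \emph{outer} otherwise. For an $F$-stable connected subgroup $\T,\U,\M,\dots$ we write $T,U,M,\dots$ for its intersection with $N$.

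Let $\Hb\le\G$ be semisimple and stable under $F$ and $x$. Each $x$-orbit of simple factors of $\Hb$ on which $x$ acts non-trivially gives data of the same kind, over an extension of $\F_q$. Its rack is a quotient of a subrack of $X$, and we call it a \emph{section}. If a section is of type D, so is $X$.

Let $\Lb$ be one simple factor of $\G$ and $a=x^e|_{\Lb}$. Some $Fx^{-j}$ stabilizes $\Lb$ and restricts to a Frobenius map $\tau$ over $\F_q$ commuting with $a$. Then $(C_\G(x),F)\simeq(C_{\Lb}(a),\tau)$. If $\Hb\le\Lb$ is stable under $a$ and $\tau$, then $\Hb^e=\prod_ix^i(\Hb)$ is stable under $x$ and $F$.

An automorphism $\sigma$ is \emph{quasi-semisimple} if it stabilizes a Borel subgroup and a maximal torus in it. This holds if and only if its unipotent part is quasi-semisimple on the connected centralizer of its semisimple part. In that case $C_\G(\sigma)^\circ$ is reductive, and the centralizer of an $F$-stable maximal torus $\T_0$ of it is a maximal torus of $\G$ lying in a $\sigma$-stable Borel subgroup. We call this a \emph{fundamental torus} for $\sigma$. A unipotent quasi-semisimple automorphism fixes a pinning. See \cite[1.4, 1.8, 1.14]{Lu}.

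For a cocharacter $\lambda$ defined over $\F_q$, let $\U(\lambda)$ be generated by the root subgroups of positive weight. It is filtered by weight, and the quotients are vector groups over $\F_q$. If $\G$ is simple and $\lambda\ne0$, then $\U(\lambda)$ and $\U(-\lambda)$ generate $\G$. On the characters of an $F$-stable maximal torus, $F$ acts as $q\varphi$ with $\varphi$ an automorphism of the root system.

\section{General arguments}\label{sec:general}

Put $\Delta(x,y)=(1+xy)(1-x)(1-y)$ and
\[
\Delta(x)=\Delta(x,x)=1-2x+2x^2-2x^3+x^4 .
\]
These operate on abelian groups, written additively. For a finite $\langle x\rangle$-module $M$ we write $M=M_0\oplus M_1$, where $1-x$ is nilpotent on $M_0$ and invertible on $M_1$.

\begin{lemma}\label{lem:basic}
The rack $X$ is of type D in each of the following cases.
\begin{enumerate}
\item[(a)] $x$ normalizes commuting subgroups $H_1,H_2\le N$, the image of $H_1\rhd x$ in $\Aut H_1$ contains a separated pair, and that of $H_2\rhd x$ in $\Aut H_2$ contains a skew pair.
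\item[(b)] $x$ and $y\in X$ normalize $H\le N$, are not conjugate in $\langle H,x,y\rangle$, and induce commuting automorphisms of an abelian subquotient $M$ of $H$ with $\Delta(x,y)M\ne0$.
\item[(c)] There are $1\ne z\in C_N(x)$ with $xz\in X$, and an $x$-stable abelian subgroup $M\le C_N(z)$ with $\Delta(x)M\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write the two pairs as $(x,h_i\rhd x)$ and take $(x,h_1h_2\rhd x)$.

(b) All pairs $(x,h\rhd y)$ with $h\in H$ are separated. For $m\in M$ put $v=(1-y)m$. Replacing $y$ by $m\rhd y$ multiplies $(xy)^2$ by $(1+xy)xv$ and $(yx)^2$ by $(1+xy)v$. So if no pair is skew, then $\Delta(x,y)M=0$.

(c) We may assume $z\in M$. For $v\in M$, the pair $(x,vx)$ is skew if $(1+x^2)(1-x)v\neq0$. If it is not separated, then $1-x$ is onto on the submodule generated by $v$, so $v\in M_1$. Choose $v\in(1-x)M$ giving a skew pair. Then $v+z$ also gives a skew pair in $X$, and $v$ and $v+z$ do not both lie in $M_1$.
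\end{proof}

\begin{lemma}\label{lem:torus}
Let $\M$ be a maximal torus stable under $F$ and $x$. Then $\Delta(x)M\ne0$ if $e\ge3$; if $e=2$ and $x^2$ does not invert $\M$; or if $\Lb$ has rank at least $2$ and $0<|\Delta(x)\beta|^2\le32|\beta|^2$ for some root $\beta$ of minimal length.
\end{lemma}

\begin{proof}
The group $M$ is the image of the $F$-fixed points of the corresponding torus in the simply connected cover. So if $\Delta(x)M=0$, then for every root $\beta$ there is a weight $\omega$ with $\Delta(x)\beta=(q\varphi-1)\omega$. Hence $|\Delta(x)\beta|^2\ge100|\omega|^2$. Take $\beta$ of minimal length. A non-zero weight satisfies $|\omega|^2\ge|\beta|^2/4$, and $|\omega|^2\ge|\beta|^2/3$ unless $\Lb$ has type $A_1$. So $c=|\Delta(x)\beta|^2/|\beta|^2$ is zero or at least $25$, and in rank at least $2$ it is zero or greater than $32$. This gives the last case.

Roots in different factors are orthogonal. Hence $c>0$ and $c\le22,16,14$ for $e=3$, $e=4$, $e\ge5$ respectively. For $e=2$ we have $\Delta(x)=(1+x^2)^2-2x(1+x^2)$, so $0<c\le32$ if we choose $\beta\ne-x^2\beta$. This leaves $e=2$ in type $A_1$. There $\Delta(x)\beta=8\omega_0$ with $\omega_0$ an indivisible weight and $\varphi\omega_0=\pm\omega_0$. Then $q\mp1$ would divide $8$, which is false.
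\end{proof}

\begin{lemma}\label{lem:skew}
Let $\G$ be simple and let $x,y\in\G^F$ be non-trivial and semisimple. Then $x$ and $h\rhd y$ are skew for some $h\in N$.
\end{lemma}

\begin{proof}
We first find $h\in\G$. The roots of minimal length are conjugate and generate the root lattice. So we may assume that $x,y$ lie in one torus and $\alpha(x)\ne1\ne\alpha(y)$ for some root $\alpha$, and pass to $\PGL_2$. There $x$ is diagonal, and for a generic conjugate $y'$ of $y$ the matrix $(xy')^2$ is neither diagonal nor antidiagonal. Thus $x,y'$ are skew.

Suppose that no $h\in N$ works. Take $h=h_1(c_1)\cdots h_k(c_k)$, where the $h_i$ are $N$-conjugates of a long root subgroup defined over $\F_q$. In the adjoint representation $h_i(c)$ has degree at most $2$ in $c$. So the equation $(x(h\rhd y))^2=((h\rhd y)x)^2$ has degree at most $8<q$ in each $c_i$. It holds on $\F_q^k$, hence identically. It therefore holds on the connected group generated by these root subgroups. That group is $F$-stable and contains $N$. By the order formula it contains the $F$-stable maximal unipotent subgroups, so it is $\G$, a contradiction.
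\end{proof}

\begin{lemma}\label{lem:dec}
Let $x=su$ be the Jordan decomposition and $\K=C_\G(s)^\circ$. There are an $F$-stable Borel subgroup $\T_K\U_K$ of $\K$ and $v\in U_K$ such that $\sigma=v^{-1}x$ stabilizes $\T_K$ and $\U_K$, is quasi-semisimple with semisimple part $s$, and has $C_\G(\T_K)$ as a fundamental torus.

Let $\lambda$ be the sum of the positive coroots of $\K$ and $\U=\U(\lambda)\le\G$. If $x$ is not quasi-semisimple, there is $c\in T_K$ commuting with $\sigma$ such that $y=c\rhd x\in U\sigma$ is not $U$-conjugate to $x$.
\end{lemma}

\begin{proof}
The $p$-element $u$ normalizes a Sylow $p$-subgroup of $\K^F$, hence an $F$-stable Borel subgroup. The $F$-stable maximal tori of the latter are $U_K$-conjugate. So we can choose $v$ such that the $p$-element $v^{-1}u$ stabilizes one of them, $\T_K$. This gives the first part.

Put $C=C_{T_K}(\sigma)$. For a root $\alpha$ of $\K$, the sum of the coroots in its orbit under $\sigma$ and $\varphi$ maps $\F_q^\times$ into $C$, and pairs with $\alpha$ to $1$ or $2$. So $C_{U_K}(C)=1$. If $C$ stabilized $U_K\rhd x$, it would fix a point there by Glauberman's lemma on coprime actions. That point would be $\sigma$, making $x$ quasi-semisimple. So some $y=c\rhd x$ is not $U_K$-conjugate to $x$. Both have semisimple part $s$ and $C_U(s)=U_K$, so they are not $U$-conjugate.
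\end{proof}

\section{Semisimple classes}\label{sec:ss}

In this section $x$ is inner and semisimple. Let $\T\ni x$ be an $F$-stable maximal torus, with root system $\Phi$ and Weyl group $W$. Let $\Phi_x$ be the set of roots trivial on $x$, and $W_x$ the stabilizer of $x$. We have $W^Fx\subseteq X$.

\subsection{The strategy}
A root is \emph{isotropic} if it is non-trivial on the maximal $\F_q$-split subtorus of $\T$. If there are isotropic roots, their root subgroups generate $\G$. A \emph{stable subsystem} is a non-empty closed $\varphi$-stable subsystem of $\Phi$.

\begin{lemma}\label{lem:PR}
Let $x\ne y\in X\cap\T$. Then $X$ is of type D if one of the following holds.
\begin{enumerate}
\item[(P)] Some isotropic root $\alpha$ has $\alpha(x)\ne1$, $\alpha(y)\ne1$ and $\alpha(xy)\ne-1$.
\item[(R)] There is a stable subsystem $\Psi$ with $y\notin W(\Psi)x$, such that $x$ and $y$ are both non-trivial on one of its components.
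\end{enumerate}
\end{lemma}

\begin{proof}
For (P), apply Lemma \ref{lem:basic}(b) to a group $U(\lambda)$ involving $\alpha$. For (R), $x$ and $y$ are not conjugate in the reductive subgroup with torus $\T$ and root system $\Psi$, and Lemma \ref{lem:skew} applies to the component in question.
\end{proof}

\begin{lemma}\label{lem:disc}
If $C_\G(x)$ is disconnected, then $X$ is of type D, and $\alpha(x)$ has prime order for some root $\alpha$.
\end{lemma}

\begin{proof}
Choose $\T$ in an $F$-stable Borel subgroup of $C_\G(x)^\circ$. Then $W_x=W(\Phi_x)\rtimes A$, with $A\ne1$ normalized by $\varphi$. The group $A$ is abelian and is conjugate to a group of symmetries of the extended Dynkin diagram \cite[\S3]{B}. Let $\ell$ be a prime dividing $|A|$, and let $\Psi$ consist of the roots orthogonal to the fixed space of $A'=\{w\in A:w^\ell=1\}$. Inspection of the diagrams shows that $\Psi$ has all components of type $A_{\ell-1}$, and that $A'\le W(\Psi)$ induces an $\ell$-cycle on each. As $A'\not\le W(\Phi_x)$, $x$ is non-trivial on some component. Passing to this section, we may assume that $\G=\PGL_\ell$ and that $x$ is regular of order $\ell$.

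Let $\ell=2$. The dihedral subgroups of order $2(q\pm1)$ contain pairs in $X$ with products of order $(q\pm1)/2$. One of these numbers is even and greater than $4$, and that pair is separated and skew.

Let $\ell$ be odd, and let $\eps=1$ or $-1$ in the linear or unitary case. Semisimple elements of $\GL^\eps_\ell(q)$ with equal characteristic polynomial are $\SL_\ell^\eps(q)$-conjugate. So we may take for $x$ a monomial $\ell$-cycle with polynomial $Y^\ell-c$, and then $xM\subseteq X$ for the diagonal torus $\M$. If $\ell\nmid q-\eps$ we may take $c=1$. Then $x^{-1}\in X$, $1-x$ is invertible on $M$ and $2M\ne0$, so Lemma \ref{lem:basic}(b) applies with $y=x^{-1}$. If $\ell\mid q-\eps$, use Lemma \ref{lem:basic}(c) with $z=\diag(1,\zeta,\dots,\zeta^{\ell-1})$, $|\zeta|=\ell$. Here Lemma \ref{lem:torus} applies, because for $\beta=e_1-e_2$ the ratio $|\Delta(x)\beta|^2/|\beta|^2$ is $9$, $25$, $26$ for $\ell=3$, $\ell=5$, $\ell\ge7$.
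\end{proof}

For the rest of the section assume that $X$ is \emph{not} of type D. Then $C_\G(x)$ is connected and $W_x=W(\Phi_x)$. By Lang's theorem $X$ contains all $F$-fixed $\G$-conjugates of $x$. Changing $\T$ inside $C_\G(x)$ replaces $\varphi$ by an arbitrary element of $W_x\varphi$; we call this \emph{twisting}. Put $\eps=1$ for untwisted and $\eps=-1$ for twisted groups. Except in types ${}^2D_{2n}$ and ${}^3D_4$, the element $\psi=\eps\varphi$ lies in $W$. Then $W^F=C_W(\psi)$, and $\psi^{\pm1}$ sends $x$ to $x^{\eps q}$.

Suppose that there are isotropic roots and that $x\ne x^m\in X$, with $m=-1$ or $m=\eps q$. By (P),
\begin{equation}\label{eq:power}
\alpha(x)^{m+1}=-1\quad\text{for every isotropic }\alpha\notin\Phi_x .
\end{equation}
Hence $x^{m+1}$ has order $2$ if $p$ is odd and is trivial if $p=2$. In both cases $x^{m^2}=x$.

\subsection{Regular elements}

\begin{proposition}\label{pro:reg}
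If $\Phi_x=\emptyset$, then $X$ is in row 6, 8, 9 or 10.
\end{proposition}

\begin{proof}
Now $W_x=1$, so (R) gives $W^F\le W(\Psi)$ for every stable subsystem $\Psi$. Note that the roots in the span of a $\varphi$-orbit of roots form a stable subsystem. So do the roots orthogonal to the fixed space of a non-trivial element of $W^F$.

In types ${}^2D_{2n}$ and ${}^3D_4$ we have $-1\in W^F$, so all stable subsystems have full rank. For ${}^2D_{2n}$, $n\geq2$, this forces $\varphi$ to be a negative $2n$-cycle. But then $\Psi=\{\pm e_i\pm e_{i+n}\}$ is stable and $\varphi^2\in W^F\setminus W(\Psi)$. For six of the seven classes of tori in ${}^3D_4$, one of $\pm\varphi^3$ is trivial or a reflection, which gives a stable subsystem of smaller rank. The seventh torus has order $\cy_{12}(q)$, as in row 10.

In the other types let $\Psi$ be a minimal stable subsystem. It has one root length, and it is irreducible since $\psi\in W(\Psi)$. If $\psi=1$, then $\Phi=\Psi=A_1$. Otherwise, by minimality, $\psi$ has irreducible characteristic polynomial on the span of $\Psi$. By \cite{C}, either $\Psi=A_{d-1}$ with $d$ prime and $\psi$ a $d$-cycle, or this polynomial is $\cy_9$ in $E_6$, or $\cy_{15}$, $\cy_{20}$, $\cy_{24}$, $\cy_{30}$ in $E_8$. The elements with polynomial $\cy_9$, $\cy_{20}$, $\cy_{24}$ stabilize subsystems $3A_2$, $2A_4$, $2D_4$, so they do not occur.

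If $\Psi=E_8$ we are in row 10, unless $|x|=31$. In that case $p$ is odd, the Sylow $31$-subgroups are cyclic, and all generators of $\langle x\rangle$ lie in $X$. So $x$ lies in a subgroup $2^{5+10}.\SL_5(2)$ \cite{CLSS}, and Lemma \ref{lem:basic}(b) applies with $M=2^5$ and $y=x^2$.

Let $\Psi=A_{d-1}$. Then $W^F=\langle\psi\rangle$ has prime order. So no root is orthogonal to $\Psi$, and $-1\notin W$ unless $\Phi=A_1$. This leaves $\Phi=A_{d-1}$, $A_d$ and $D_d$. If $\Phi=A_1$ we are in row 6, because \eqref{eq:power} with $m=-1$ excludes split tori for odd $p$.

Let $d$ be odd. Then $x^{q^2}\ne x$, so there are no isotropic roots. Thus $\eps=-1$ if $\Phi\ne\Psi$. The element induced by $x$ on the section $\Psi$ has order dividing $\cy_d(\eps q)$. This order is not $d$, by Lemma \ref{lem:disc}. As $d^2\nmid\cy_d(\eps q)$, we are in row 9.

Finally let $d=2$ and $\Phi=A_2$. All roots are isotropic. Put $y=\psi(x)$. Suppose $\eps=-1$. Since $xy$ is trivial on $\Psi$, (P) gives $p=2$ and then $y=x^{-1}$. As $x$ has no fixed points on a Sylow $2$-subgroup $U$ normalized by $\T^F$, we have $x^{-1}U\subseteq X$. For $u\in U$ of order $4$ the pair $(x,x^{-1}u)$ is separated and skew, a contradiction.

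So $\eps=1$, and now the isotropic roots are those outside $\Psi$. We have $x=\diag(\mu,\mu^q,1)$, and (P) gives $\mu^{q+1}=-1$. Suppose $\mu^6=-1$. Then $\mu^{q-1}$ has order $3$, and $p\ge5$ since $C_\G(x)$ is connected. Choose conjugates $r,s\in\GL_2(q)$ of $\diag(\mu,\mu^q)$ whose projective images are non-conjugate generators of a subgroup $\mathbb A_4$. Then $(rs)^2=-1$. Let $s'$ run over $\F_q^2s\subseteq X$ in the affine group $\F_q^2\rtimes\GL_2(q)$. The unique fixed point of $(rs')^2$ runs over the whole plane, so for some $s'$ it is not fixed by $r$. Then $r,s'$ are separated and skew. Hence $\mu^6\ne-1$, which is row 8.
\end{proof}

\subsection{Non-regular elements}

\begin{proposition}\label{pro:nonreg}
If $\Phi_x\ne\emptyset$, then $X$ is in row 6 or 7.
\end{proposition}

\begin{proof}
\emph{Step 1: $\varphi=\pm1$ for some choice of $\T$.} By Lemma \ref{lem:disc} for sections of type $A_1$, no $\alpha(x)$ has order $2$. Let $\alpha\notin\Phi_x$ and let $\beta$ be a root orthogonal to $\alpha$. By (R), $s_\beta x\in\{x,s_\alpha x\}$. Evaluating $\alpha$ excludes the second value, so $\beta\in\Phi_x$.

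In type $A$ this forces $x=\diag(\mu,1,\dots,1)$. If $\eps=1$, then (P) with $y=s_\alpha x$ gives $p=2$, so we are in row 6. In the other types the roots orthogonal to $\alpha$ span a hyperplane, and varying $\alpha$ shows that $\Phi_x$ has full rank. So $\Phi_x$ arises by deleting a node of the extended diagram, and this node has odd coefficient since no $\alpha(x)$ has order $2$. The possibilities are $A_2\subset G_2$, $2A_2\subset F_4$, $3A_2\subset E_6$, $A_2+A_5\subset E_7$, and $A_8$, $A_2+E_6$, $2A_4\subset E_8$. Only the first contains all roots orthogonal to some $\alpha$. It gives row 7, as \eqref{eq:power} for a maximally split torus of $C_\G(x)$ excludes odd $p$.

If $\psi$ is defined and $x^{\eps q}=x$, twisting leads to Step 1, so we exclude this from now on. Take $\T$ maximally split in $C_\G(x)$. Then all roots in $\Phi_x$ are isotropic.

\emph{Step 2: $p$ odd.} Involutions in adjoint groups of type $D_{2n}$ have disconnected centralizers, and other involutions have just been excluded. So $x^2\ne1$, and by \eqref{eq:power} $x$ is not conjugate to $x^{-1}$. Hence $\Phi$ is $A_{n-1}$, $D_n$ with $n$ odd, or $E_6$. Consider the involution $z=x^{1+\eps q}$. By \eqref{eq:power}, each component of $\Phi_z$ containing an isotropic root lies in $\Phi_x$.

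If $\Phi_z=\Phi_x$, then $x$ lies in the centre of $C_\G(z)^\circ$, which is $\langle z\rangle$ or a one-dimensional torus. This gives $x^{\eps q}=x^{\pm1}$, a contradiction. On any other component of $\Phi_z$, $x$ induces a regular element of an anisotropic torus, of order dividing $q+\eps$. By Proposition \ref{pro:reg} such a component has type $A_1$. So $\Phi_z$ is $A_1+A_{n-3}$, $2A_1+D_{n-2}$ or $A_1+A_5$, with the last summand in $\Phi_x$. In the last two cases $x$ is conjugate to $x^{-1}$, which is excluded.

In the first case $x=\diag(\mu,\nu,1,\dots,1)$ with $n\ge4$, and after twisting $\psi=(12)(34)$. By Lemma \ref{lem:disc} for the section $A_1$, we have $\mu^2\ne\nu^2$. Take $\Psi=\{\pm(e_1-e_3),\pm(e_2-e_4)\}$ and $y=(12)x$. The $W(\Psi)$-invariant character $e_1-e_2+e_3-e_4$ distinguishes $x$ and $y$, so (R) applies.

\emph{Step 3: $p=2$.} Suppose that $\psi$ is defined. By \eqref{eq:power}, $-\psi$ fixes $x$. If $-1\in W$, twisting leads to Step 1. In particular, all non-trivial semisimple classes in types $B_n$, $C_n$ ($n\ge2$) and $F_4$ are of type D. If $-1\notin W$, then $\Phi\ne A_2$, as $x$ is non-regular and conjugate to its inverse. The outer automorphisms commuting with $x$ form a coset of $C_\G(x)$, which contains an $F$-fixed $2$-element $u$. Lemma \ref{lem:dec}, applied to $xu$, shows that we can take $u$ quasi-semisimple. Then $C_\G(u)$ is simple of type $B_n$, $C_n$ ($n\ge2$) or $F_4$, and gives a section of type D.

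Let $N=\Omega^-_{4n}(q)$, $n\ge2$. If $x$ has eigenvalue $1$, it lies in a subgroup of type $B_{2n-1}$ and we are done. Otherwise it has a repeated eigenvalue, so the natural module has two orthogonal, non-degenerate, isomorphic $x$-summands. Their sum $V'$ has plus type, so $V'^\perp\ne0$. Both $V'$ and $V'^\perp$ have dimension divisible by $4$. Apply Lemma \ref{lem:basic}(a), using the pair $(x,x^{-1})$ on $V'$ and Lemma \ref{lem:skew} on $V'^\perp$.

Let $N={}^3D_4(q)$, so that $\Phi_x$ is $A_1$, $3A_1$ or $A_2$. In the first two cases we twist so that $\pm\varphi$ is a triality symmetry fixing a root $\alpha$, with $\Phi_x=\{\pm\alpha\}$ or $\Phi_x=\Phi\cap\alpha^\perp$. Then $W^F=W(G_2)$. If $\Phi_x=A_1$, (R) applies to $\Psi=\Phi\cap\alpha^\perp$ and $y=wx$, for $w\in W^F$ with $w\alpha\ne\pm\alpha$. If $\Phi_x=3A_1$, then $x$ is regular on the $A_2$ of fixed roots, on which $\varphi=\pm1$. This section is of type D by Proposition \ref{pro:reg}. If $\Phi_x=A_2$, we twist so that $\pm\varphi$ has minimal polynomial $\cy_3$. Then $\Phi$ is a disjoint union of four stable subsystems $A_2$. On one of them, $\Psi$, the element $x$ is regular, and $x^{-1}\in W(\Psi)x$ by (R). Since $W(\Psi)^F$ has odd order, $x$ has disconnected centralizer in this section, and Lemma \ref{lem:disc} applies.
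\end{proof}

\section{Classes with non-trivial unipotent part}\label{sec:unip}

Here $x=su$ is inner and $u\ne1$. We use the notation of Lemma \ref{lem:dec}, with $\sigma=s$ and $v=u$. The building of $\K^F$ is connected, and $u$ fixes some but not all of its chambers. So we may choose the Borel subgroup inside a parabolic subgroup $P$ of $\K^F$ of relative semisimple rank one with $u\notin O_p(P)$. We say that $u$ \emph{moves} $P$. The group $P$ corresponds to a $\varphi$-orbit of simple roots of $\K$. Let $\alpha$ be a root in this orbit and $j$ its size.

\begin{lemma}\label{lem:panel}
Let $p$ be odd and $X$ not of type D. Then $q^j$ is not a square, and $\alpha(T_K)$ consists of squares of $\F_{q^j}$. If $j=1$, then $\G$ has type $C_n$, $n\ge1$, and $\alpha$ is long.
\end{lemma}

\begin{proof}
Let $q_0\ge5$ be odd and let $c\ne2$ be a non-square in $\F_{q_0}$. Then
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
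$\left(\begin{smallmatrix}1&0\\-c&1\end{smallmatrix}\right)$ are separated and skew in $\PSL_2(q_0)$. So the class of $u$ under $P\cap N$, taken modulo $O_p(P)$, cannot contain all non-trivial unipotent elements of a subgroup of type $A_1(q_0)$.

If $P$ has type $A_1(q^j)$, this gives the first assertion, on taking $q_0=q^{j/2}$ or $q_0=q^j$. If $P$ has type ${}^2A_2$, it excludes transvections. A regular unipotent element of ${}^2A_2$ is also excluded, since it has a non-commuting conjugate in its Sylow subgroup. If $j=1$ and $\alpha$ is indivisible in the weight lattice, then $\alpha(T_K)=\F_q^\times$ by Lang's theorem. The only divisible roots are the long roots of $C_n$.
\end{proof}

\begin{proposition}\label{pro:mixed}
If $s\ne1$, then $X$ is of type D.
\end{proposition}

\begin{proof}
The elements $x,y$ of Lemma \ref{lem:dec} act as $s$ on the graded pieces of $\U$. By Lemma \ref{lem:basic}(b) we may assume that $\beta(s)=1$ or $\beta(s)^2=-1$ for all roots $\beta$ with $\langle\beta,\lambda\rangle\ne0$. Then $p$ is odd and $s$ has order $4$. Every component of $\Phi_{s^2}$ on which $\lambda$ is non-zero lies in $\Phi_s$. On any other component $u$ acts trivially and $x$ acts as an involution, giving a section of type D by Section \ref{sec:ss}.

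So assume $\Phi_{s^2}=\Phi_s$. Then $\K$ is the connected centralizer of an involution and has a central element of order $4$. Thus it is the Levi subgroup obtained by deleting a node with coefficient $1$ in the highest root. For these $j\le2$, and in type $C_n$ all roots of $\K$ are short. Lemma \ref{lem:panel} applies.
\end{proof}

\begin{proposition}\label{pro:unip}
If $s=1$ and $X$ is not of type D, then $X$ is in row 3, 4 or 5.
\end{proposition}

\begin{proof}
\emph{Let $p$ be odd.} If $j=3$, then $N={}^3D_4(q)$, and the coroot of the central node gives $\F_q^\times\subseteq\alpha(T_K)$. So Lemma \ref{lem:panel} shows that $N=\mathrm{PSp}_{2n}(q)$, that $q$ is not a square, and that $x$ moves no $P$ belonging to a short root. Hence $x$ is trivial on each invariant totally isotropic plane. If $(x-1)^2\ne0$, choose $w$ in the image of $x-1$ with $(x-1)w\ne0=(x-1)^2w$. The plane $\langle w,xw\rangle$ gives a contradiction. So $(x-1)^2=0$, and $x$ is a product of transvections of mutually orthogonal hyperbolic planes. A class of transvections in $\SL_2(q)$ contains a separated pair and a skew pair. By Lemma \ref{lem:basic}(a) there is only one factor, which is row 4.

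\emph{Let $p=2$, and suppose that $P$ has type $A_1(q^j)$.} Write $x=vu_0$, with $v\in Q=O_2(P)$ and $u_0$ an involution in the Levi factor $J=\SL_2(q^j)$. Let $D\le J$ be dihedral of order $6$ containing $u_0$, and let $C=C_{T_K}(J)$. If $c\in C$ and $c\rhd x\notin Q\rhd x$, then $x$ and $c\rhd x$ are not conjugate in $QD$. For $h\in D$ of order $3$, the pair $(x,hc\rhd x)$ is then separated and skew.

So $C$ stabilizes $Q\rhd x$, and fixes a point of it by Glauberman's lemma. For a relative root $\gamma$ of $Q$, and with $\alpha$ also viewed as a relative root, the cocharacter $2\gamma^\vee-\langle\alpha,\gamma^\vee\rangle\alpha^\vee$ maps $\F_q^\times$ into $C$ and pairs with $\gamma$ to $1$, $2$, $3$ or $4$. Hence $C_Q(C)=1$, and $x$ is conjugate to $u_0$.

If $j=1$, we are in row 3 unless $x$ is a short root element of $G_2(q)$. If $j=3$, $x$ is conjugate to a short root element of $G_2(q)\le{}^3D_4(q)$. Now $G_2(q)$ has two classes of involutions. The class of the diagonal involutions of $\SL_2(q)\times\SL_2(q)$ is of type D by Lemma \ref{lem:basic}(a). It is not the long root class (see Section \ref{sec:not}), so it is the short one. If $j=2$, then $x$ has Jordan type $(2,2)$ in a subgroup $\SU_4(q)$. It is then a product of transvections of two orthogonal planes, and Lemma \ref{lem:basic}(a) applies.

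\emph{Let $p=2$, and suppose that $x$ moves only subgroups of type ${}^2A_2$.} Then $N=\PSU_n(q)$ with $n$ odd, and $x$ is trivial on each invariant totally isotropic plane. The natural module is an orthogonal sum of Jordan blocks. There is no block of size at least $4$, and no pair of blocks of sizes $(3,1)$ or $(3,3)$. Indeed, in those cases there is an isotropic $w\in\ker(x-1)^2$ with $0\neq(x-1)w\in\operatorname{Im}(x-1)^2$, and $\langle w,xw\rangle$ is totally isotropic. Pairs of sizes $(2,2)$ and $(3,2)$ are excluded by Lemma \ref{lem:basic}(a). So $x$ is a transvection, or $n=3$ and $|x|=4$. In the last case, if $q$ is not a power of $4$, then $x$ lies in a subgroup $\PSU_3(2)=3^2\rtimes Q_8$. Lemma \ref{lem:basic}(b) then applies with $M=3^2$ and $y=x^{-1}$.
\end{proof}

\section{Twisted classes}\label{sec:outer}

In this section $x$ is outer. We show that $X$ is of type D outside rows 1 and 2.

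\subsection{Reduction to quasi-semisimple automorphisms}
Let $\sigma$ be outer and quasi-semisimple, transitive on the simple factors, with fundamental torus $\M$. Then
\begin{equation}\label{eq:nonzero}
\Delta(\sigma)M\ne0,\quad\text{unless }e=1\text{ and }N=\PSL_3(13)\text{ or }\PSU_3(11).
\end{equation}
For $e\ge2$ this is Lemma \ref{lem:torus}. For $e=1$ and $\G$ not of type $A_2$, there is a root $\beta$ orthogonal to $\sigma\beta$. Then $|\Delta(\sigma)\beta|^2/|\beta|^2$ is $32$, or $6$ for triality, and the same lemma applies. In type $A_2$ we have $\Delta(\sigma)=4(1-\sigma)$ on $M$, and $(1-\sigma)M$ consists of the classes of $\diag(c,c^{-2},c)$ with $c^{q-\eps}=1$. It is cyclic of order $(q-\eps)/(3,q-\eps)$, which divides $4$ only if $q-\eps=12$.

\begin{lemma}\label{lem:nonqss}
If $x$ is not quasi-semisimple, or if $p$ is odd and $\G$ is simple of type $A_2$, then $X$ is of type D.
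\end{lemma}

\begin{proof}
Use the notation of Lemma \ref{lem:dec}, with $\M=C_\G(\T_K)$, and write $M=M_0\oplus M_1$ with respect to $\sigma$. Assume first that $\Delta(\sigma)M\ne0$. If $\Delta(\sigma)M_0\ne0$, there is a separated skew pair modulo $U$, as in Lemma \ref{lem:basic}(c). So let $\Delta(\sigma)M_1\ne0$. If $x$ is not quasi-semisimple, an element of $UM_1$ conjugating $x$ to $y$ would have $\sigma$-fixed image in $M_1$, and so would lie in $U$. Thus Lemma \ref{lem:basic}(b) applies with $H=UM_1$. If $x=\sigma$, with $\G$ of type $A_2$ and $p$ odd, apply Lemma \ref{lem:basic}(c) to $z=\diag(-1,1,-1)\in(1-\sigma)M$.

There remain the two groups in \eqref{eq:nonzero}. Now $\sigma=s$, and $(1-\sigma)M=\langle\zeta\rangle$ with $\zeta^2=z$. Suppose that $\T_K$ is split. It defines a $\sigma$-stable Sylow $p$-subgroup $U'$ with $x\in U'\sigma$. Some $y\in M\rhd x$ lies in $U'\sigma z$, and $x,y$ are not conjugate in $U'\langle\sigma,z\rangle$. If $\sigma$ has eigenvalues $\pm\mu$ on $U'/Z(U')$, it has eigenvalue $-\mu^2$ on $Z(U')$. So $\Delta(x,y)$ acts on these two groups as $(1-\mu^2)^2$ and $\Delta(-\mu^2)$. These are not both zero, and Lemma \ref{lem:basic}(b) applies.

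If $\T_K$ is not split, then $\K=\T_K$. So $x$ is semisimple and acts non-trivially on $J=\SL_2(q)\le C_N(z)$. The elements $x$ and $x\zeta$ of $X$ have the same action on $J$, and distinct commuting images modulo $J$. Apply Lemma \ref{lem:skew} to $J$.
\end{proof}

From now on we exclude the cases of Lemma \ref{lem:nonqss}. Let $\T\le\Lb$ be a fundamental torus for $a$ and put $\M=\T^e$. Let $k\le3$ be the order of $a$ on $\T$, so that $a^k\in\T$. Write $W$ for the Weyl group of $\Lb$. Then
\begin{equation}\label{eq:W}
X\text{ is of type D if some }w\in W\text{ fixed by }a\text{ and }\tau\text{ moves }a^k .
\end{equation}
Indeed, let $n\in N$ represent $(w,\dots,w)$. Then $y=n\rhd x$ lies in $xM$ and $y^{ek}\ne x^{ek}$. So $x,y$ are not conjugate in $M\langle x\rangle$, and Lemma \ref{lem:basic}(b) applies by \eqref{eq:nonzero}.

\subsection{The case where $a$ is inner}
Here $e\ge2$.

\begin{lemma}\label{lem:shift}
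If $a=1$, then $X$ is of type D or is in row 1 or 2.
\end{lemma}

\begin{proof}
Outside row 1, some prime $\ell$ divides $e$ and $|\Lb^\tau|$, hence also $|O^{p'}(\Lb^\tau)|$. Suppose $\ell\ne p$. Apply the $Z^*$-theorem to the $\ell$-part $x_\ell$ acting on $O^{p'}(C_N(x_{\ell'}))$. We get an $\ell$-element $z\ne1$ in $C_N(x)$ with $xz\in X$. It lies in $\T^e$ for some $\tau$-stable maximal torus $\T$, and Lemma \ref{lem:basic}(c) applies.

Let $\ell=p$, and let $\mathbb Y\le\Lb$ be a $\tau$-stable long root subgroup. Then $Y=(\mathbb Y^e)^F$ is isomorphic to $\F_q[x]/(x^e-1)$. Its $x$-fixed elements $z$ lie in $(1-x)Y$, so $xz\in X$. Lemma \ref{lem:basic}(c) applies to $Y$ unless $x^e-1$ divides $\Delta(x)$, that is, unless $p=2$ and $e\in\{2,4\}$.

If $e=2$ and $\Lb$ has type $A_1$, we are in row 2 with $n=2$. If $e=2$ and the rank is larger, let $\mathbb S$ be a $\tau$-stable torus of corank one centralizing $\mathbb Y$. The subtorus of $\mathbb S^2$ inverted by $x$ meets $N$ in a non-trivial group of odd order, to which Lemma \ref{lem:basic}(c) applies. If $e=4$, we pass to a section with $\Lb$ of type $A_1$. Then $z\neq1$ inverts a suitable $\M=\T^4$, and $\Delta(x,xz)=2(1-x^2)$ is non-zero on $M$. Apply Lemma \ref{lem:basic}(b).
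\end{proof}

\begin{lemma}\label{lem:innera}
If $a\ne1$ is inner, then $X$ is of type D.
\end{lemma}

\begin{proof}
By \eqref{eq:W} we may assume that $W^\tau$ fixes $a$ for every choice of $\T$. If $-1\in W$, then $a^2=1$. Otherwise $\psi$ is defined and $a^{q-\eps}=1$. In that case $C_{\Lb}(a)$ is disconnected, since otherwise we could twist to $W^\tau=W$ and get $a=1$. In both cases, using Lemma \ref{lem:disc}, some root takes on $a$ a value of prime order $\ell\mid q^2-1$. So $x_\ell$ acts non-trivially on the derived group of $C_\G(x_{\ell'})^\circ$. The $Z^*$-theorem gives an $\ell$-element $z\ne1$ in $C_N(x)$ with $xz\in X$.

Let $z_1$ be its component in $\Lb$, let $\T'$ be a fundamental torus for $a$ in $C_{\Lb}(z_1)^\circ$, and put $\M'=(\T')^e$. Lemmas \ref{lem:basic}(c) and \ref{lem:torus} apply unless $e=2$ and $a$ inverts $\T'$. In that case $z_1$ is a regular involution, so $\Lb$ has type $A_1$ and $p$ is odd. If $F$ exchanged the two factors, $M'$ would have odd order $(q^2+1)/2$, whereas $z\in M'$. So $F$ preserves them. Let $n\in N\cap\Lb$ invert $\T'$. Then $y=n\rhd x$ acts on $M'$ as $-x=x^{-1}$, and $\Delta(x,y)=4$. Since $M'$ has exponent $(q\pm1)/2>4$, Lemma \ref{lem:basic}(b) applies.
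\end{proof}

\subsection{Graph automorphisms}

\begin{lemma}\label{lem:graph}
If $a$ is outer, then $X$ is of type D or is in row 2.
\end{lemma}

\begin{proof}
The group $\T_0=C_\T(a)$ is connected, as $a$ permutes a basis of the characters of $\T$. The longest element of $W$ is the unique element of $W^a$ inverting $\T_0$, so it is fixed by $\tau$. By \eqref{eq:W} we may assume $a^{2k}=1$. Then $C_{\Lb}(a)^\circ$ is not a torus. For $p\ne k$ this holds because an outer automorphism with toral connected centralizer has all Kac coordinates positive, and so has order at least $6$ if $k=2$ and at least $12$ if $k=3$. For $p=k$, the $p$-part of $a$ fixes a pinning, and the $p'$-part is trivial or an involution of $G_2$.

\emph{Case $e=1$, $k=3$.} Take $\T_0$ maximally split. Then $\varphi$ acts on the restricted root system $G_2$ trivially or as a reflection, so it preserves a pair of opposite short roots. This gives an $F$-stable subgroup of type $3A_1$ whose factors are permuted cyclically by $x$. That section is of type D by the preceding lemmas.

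\emph{Case $e=1$, $k=2$, $p$ odd.} We treat order $2$ before order $4$. If $x^2=1$, the $Z^*$-theorem gives an involution $z\in C_N(x)$ with $xz\in X$. If $|x|=4$, put $z=x^2$. Let $\Hb$ be the derived group of $C_\G(z)^\circ$. It has corank at most one.

Suppose that $x$ acts non-trivially on $\Hb$. If $x^2=1$, then by the Baer--Suzuki theorem $x$ inverts an element $h\ne1$ of odd order in $H$. Lemma \ref{lem:basic}(c) applies to $\langle h\rangle$. If $|x|=4$, we get a section consisting of involutions, and these are of type D.

Suppose that $x$ centralizes $\Hb$. Then it acts on a maximal torus as a reflection not in $W$. As type $A_2$ is excluded, $\G$ has type $D_n$ with $n\ge3$, and $\Hb$ has type $D_{n-1}$. So $x$ is an orthogonal reflection, with connected centralizer $B_{n-1}$. Taking $\T_0$ split, we find an $F$-stable subgroup $D_2=2A_1$ whose factors are exchanged by $x$. Apply Lemma \ref{lem:shift}.

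\emph{Case $e=1$, $k=p=2$.} Now $x$ fixes a pinning. We can take $\T_0$ split, so that every $x$-orbit of roots is $F$-stable. Type $D_n$ with $n\ge3$ is row 2. In types $A_n$ with $n\ge5$ and $E_6$, $x$ exchanges the factors of a subgroup $2A_2$, and Lemma \ref{lem:shift} applies. Type $A_4$ has a section of type $A_2$. In type $A_2$ the $Z^*$-theorem gives an involution $z\in C_N(x)=\SL_2(q)$ with $xz\in X$. We may take $z$ in the highest root subgroup. Then it centralizes $(1-x)M$, a non-trivial group of odd order inverted by $x$. Apply Lemma \ref{lem:basic}(c).

\emph{Case $e\ge2$, $(e,6p)=1$.} Write $x=x_1x_2$ with $x_i\in\langle x\rangle$, $|x_1|=e$ and $|x_2|=|a|$. On $C_\G(x_1)\simeq\Lb$, the element $x$ induces a generator of $\langle a\rangle$. This section is of type D unless $p=2$ and $a$ is an orthogonal transvection. In that case $a$ exchanges the factors of a $\tau$-stable subgroup $\Hb$ of type $2A_1$, and Lemma \ref{lem:shift} applies to $\Hb^e$.

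\emph{Case $e\ge2$, $(e,6p)>1$.} Let $\Hb\ne1$ be the derived group of $C_{\Lb}(a)^\circ$. By Lemma \ref{lem:shift}, $\Hb^e$ gives a section of type D, unless $p=e=2$ and $\Lb$ has type $A_2$. In that case let $\U\le\Lb$ be a maximal unipotent subgroup stable under $a$ and $\tau$. Write $x=(a,1)\pi$, where $\pi$ exchanges the factors. For $h\in\U$ and $y=(1,h)\rhd x$, the first components of $xy$ and $yx$ are $ah$ and $ah^{-1}$. Their squares differ when $h$ is a non-trivial simple root element. So $x$ and $g\rhd x$ are skew for some $g\in\U^2$. The equations expressing that they are not skew are homogeneous for a coroot of $\Hb$, whose weights on $\U$ are in ratio $1:2$. They therefore have degree at most $2$ in suitable $\F_q$-coordinates, and we can take $g$ fixed by $F$. This skew pair lies in a finite $2$-group, so it is separated.
\end{proof}

\section{Classes not of type D}\label{sec:not}

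\begin{lemma}\label{lem:GL2}
Let $r,s\in\GL_2(\overline{\F}_p)$ both have eigenvalues $\mu,\nu$, with $\mu^2\ne\nu^2$. If they are separated, then either they have a common eigenvector with different eigenvalues, or $p\ge5$, $\mu/\nu$ has order $3$ and $(rs)^2$ is scalar.
\end{lemma}

\begin{proof}
The reducible case follows from Schur--Zassenhaus. Otherwise, by Dickson's theorem, the projective image of $\langle r,s\rangle$ is $\mathbb A_4$, $\mathbb S_4$, $\mathbb A_5$, $\PSL_2(q_0)$ or $\PGL_2(q_0)$. Except in $\mathbb A_4$, the images of $r$ and $s$ are conjugate there. Then so are $r$ and $s$, since they have the same non-zero trace. In $\mathbb A_4$, non-conjugate generators of order $3$ have a product of order $2$.
\end{proof}

\begin{proposition}\label{pro:not}
No rack in Table \ref{tab} is of type D.
\end{proposition}

\begin{proof}
Let $r,s\in X$ and $H=\langle r,s\rangle$.

\emph{Row 1.} We only use $(|r|,|C_N(r)|)=1$. Let $K=H\cap N$, and let $\pi$ be the set of primes dividing $|r|$. The coset $Kr$ contains $|K:C_K(r)|\,|C_K(r)|=|K|$ elements whose $\pi$-part is $K$-conjugate to $r$. So the $\pi$-element $s\in Kr$ is $K$-conjugate to $r$.

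\emph{Rows 2 and 3.} In characteristic $2$, a product of two long root elements has order $2$, $4$ or odd \cite{T}. So the two involutions are not skew, or not separated. The special isogenies reduce short root elements to long ones, and orthogonal transvections are symplectic transvections.

\emph{Row 4.} If $r,s$ do not commute, they are conjugate in a subgroup $\SL_2(q)$, and $H=\SL_2(q_0)$ by Dickson's theorem. As $q$ is an odd power of $q_0$, the two classes of transvections of $H$ stay distinct in $\SL_2(q)$. So $r,s$ are conjugate in $H$.

\emph{Row 5.} By \cite{H}, the maximal subgroups containing elements of order $4$ are Borel and subfield subgroups. So either $H$ lies in a Sylow $2$-subgroup, where squares are central, or $H=\PSU_3(q_0)$ with $q_0$ a power of $4$. The latter group has one class of elements of order $4$.

\emph{Row 6.} Lift $r,s$ to $1+v\otimes f$ and $1+w\otimes g$, with $f(v)=g(w)=\mu-1$. If $f(w)g(v)=(\mu-1)^2$, the natural module has only one non-trivial composition factor. It is a line on which both act as $\mu$, so they are not separated. Otherwise the module is the direct sum of the plane $\langle v,w\rangle$ and a trivial summand, and we apply Lemma \ref{lem:GL2}. In its first alternative, $r,s$ commute in the unitary case, and $(rs)^2$ is scalar on the plane if $p=2$. So a separated pair is never skew.

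\emph{Row 7.} The $\G$-class of $r$ is $G_2/\SL_3$, the variety of idempotents other than $0,1$ in the split octonions. These are the Zorn matrices $\left(\begin{smallmatrix}c&v\\f&1-c\end{smallmatrix}\right)$ with $f(v)=c(1-c)$. Up to $C_\G(r)=\SL_3$, the idempotent of $s$ has either $v\in\langle e_1\rangle$ and $f\in\langle e_1^*\rangle$, or $(v,f)=(e_1,e_2^*)$. In the first case $r,s$ lie in a short root subgroup $\SL_2$, and we argue as in row 6. In the second, $s\in Q\rhd r^{\pm1}$, where $Q$ is generated by two short root subgroups at an angle of $60^\circ$. Squares in $Q$ lie in a long root subgroup which commutes with $Q$ and $r$. So $r,s$ are not skew if $s\in Qr^{-1}$, and they are not separated if $s\in Qr$.

\emph{Row 8.} Suppose that $H$ is reducible over $\overline{\F}_p$. An irrational fixed point gives a rational fixed line, and dually. So $H$ lies in a parabolic subgroup $\F_q^2\rtimes\GL_2(q)$. If $r,s$ are separated, so are their linear parts. These are irreducible over $\F_q$, so by Lemma \ref{lem:GL2} they commute and have product $-1$. Hence $(rs)^2=1$.

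The element $x$ has no eigenvalue ratio $-1$, and $x^3\ne1$, so it cannot permute a triangle non-trivially. Thus we may assume that $H$ is primitive, and use the classification in \cite{Mi,H}. If $O^{p'}(\G^{F_0})\le H\le\G^{F_0}$ for a Frobenius map $F_0$, then $r,s$ are conjugate in $H$ by Lang's theorem. Otherwise $p$ is odd and $H$ preserves a conic, or $H$ lies in the Hessian group, $\PSL_2(7)$ or $\mathbb A_6$, or $p=5$ and $H$ lies in $M_{10}$ or $\mathbb A_7$. For odd $p$, the order of $x$ exceeds $4$ and has the same $2$-part as $2(q+1)$, and $x$ is not conjugate to $x^{-1}$. This excludes all these cases. For $p=2$, $x$ is conjugate to $x^{-1}$ and has odd order greater than $3$. This leaves elements of order $5$ in $\mathbb A_6$, whose two classes are distinguished by their eigenvalues.

\emph{Rows 9 and 10.} Let $\ell$ be the prime specified in row 9, or any prime dividing $|x|$ in row 10. Let $g\in\langle r\rangle$ have order $\ell$. The Sylow $\ell$-subgroups of $\G^F$ are cyclic, $C_\G(g)=\T$ is an anisotropic torus, and $W^F$ has order $d$, $4$ or $30$. After conjugating $s$ in $H$ we have $g\in\langle s\rangle$, so $s\in W^Fr$. Hence $r,s$ are conjugate in $H$ if $N_H(\langle g\rangle)$ induces all of $W^F$. We show that otherwise $H$ is abelian.

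In row 9 the order of $W^F$ is prime, so $H$ then has a normal $\ell$-complement by Burnside's theorem. If $g$ is not central in $H$, it acts non-trivially on a Sylow $b$-subgroup of that complement, for some prime $b$. We have $b\ne p$ by the Borel--Tits theorem. Lift to the natural module, of dimension $d$, $d+1$ or $2d$, and take a minimal $b$-group on which $g$ acts non-trivially. By Clifford theory, either $g$ permutes $\ell$ homogeneous components of the module, or there is an extraspecial constituent of degree $b^i$ with $\ell$ dividing $|\mathrm{Sp}_{2i}(b)|$. So the dimension is at least $\ell$, or it equals $\ell-1$ and is a power of $2$. Both are impossible, because $\ell\ge2d+1$. Hence $H\le\T$.

In row 10 choose $q_0$ minimal such that $H$ lies in a subfield subgroup $G_0$ over $\F_{q_0}$. The order of $q_0$ modulo $\ell$ is again $12$, respectively $15$ or $30$, so $G_0$ induces all of $W^F$. Thus we may assume that $H$ lies in a maximal subgroup $R$ of $G_0$ which is not a subfield subgroup. For ${}^3D_4$, the list in \cite{K} shows that $R$ normalizes $\T$. Then $r,s\in\T$, as they have odd order.

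For $E_8$, all primes dividing $|\T^F|$ are $1$ modulo $30$, and $|x|\ge61$. By \cite{LS}, $R$ comes from an $F$-stable proper subgroup $\Hb$ of positive dimension, or is one of $2^{5+10}.\SL_5(2)$, $5^3.\SL_3(5)$, $(\mathbb A_5\times\mathbb A_6).2^2$, or is almost simple. In the first case $\Hb^\circ$ is reductive, as $g$ lies in no proper $F$-stable parabolic subgroup. Since $\ell\ge31$, $g$ centralizes an $F$-stable maximal torus of $\Hb^\circ$. That torus is $\T$, because $\varphi$ is irreducible over $\mathbb Q$. There is no proper stable subsystem, so $\Hb^\circ=\T$ and $r,s\in\T$.

The three groups listed have no elements of order $|x|$. By the tables of \cite{LS2}, neither has an almost simple $R$ whose socle is not of Lie type in characteristic $p$, unless the socle is $\PSL_2(61)$. In that case $H$ is cyclic or is $\PSL_2(61)$, which induces a group of order $30$ on $\langle g\rangle$.

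The remaining socles \cite{LS} are of Lie type in characteristic $p$ and of untwisted rank at most $4$. They are defined over a field with at most $9$ elements, or are $\PSL_3(16)$ or $\PSU_3(16)$, or have type $A_1$, ${}^2B_2$ or ${}^2G_2$ over a field with at most $2624$ elements. The order of $p$ modulo $\ell$ is a multiple of $15$, which leaves only $\PSL_5(8)$, $\PSU_5(8)$ and ${}^2G_2(3^5)$. These contain elements of orders $151\cdot31$, $331\cdot11$ and $31\cdot7$. In each case $q$ has order $15$ or $30$ modulo the first prime, so the second would divide $\cy_{15}(q)\cy_{30}(q)$. This is impossible, as $2$ has order $5$ modulo $31$, and $7,11\not\equiv1$ modulo $30$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The racks in Table \ref{tab} are not of type D by Proposition \ref{pro:not}. Conversely, let $X$ be not of type D. If $x$ is inner and semisimple, $X$ is in rows 6--10 by Propositions \ref{pro:reg} and \ref{pro:nonreg}. If $x$ is inner and not semisimple, $X$ is in rows 3--5 by Propositions \ref{pro:mixed} and \ref{pro:unip}. If $x$ is outer, $X$ is in row 1 or 2 by Lemmas \ref{lem:nonqss}--\ref{lem:graph}. This proves the theorem. The second corollary follows from it and from the argument given for row 1.\qed

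\end{document}
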